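# Permanent magnon walls and exact fragmentation in extremely anisotropic Rydberg magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim *et al.* [1] realized a Heisenberg magnet of very large anisotropy in a Rydberg chain and observed the freezing of a magnon pair. Here we extend this freezing to any number of magnons. We work in the constrained limit where a magnon hops over at most $s$ sites and the number of magnon pairs at each distance up to $R$ is conserved. For every $R\ge s$, we prove strong Hilbert space fragmentation. For every $R\ge s+1$, we prove that a string of $2s+1$ magnons with short empty flanks can be neither moved nor crossed, whatever the rest of the chain contains. Spin transport is then absent at every filling and at all times. The threshold is exact for $s=1$ and $s=2$. For $R=2$, we also find the exact growth of the largest fragment. With $s=2$ it fills a fraction $(\varphi^{5/4}/2)^{L+o(L)}$ of its symmetry sector, where $\varphi$ is the golden ratio. Only a numerical fit was known before.

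Off-resonant driving turns a Rydberg Ising chain into a magnet whose excitations (magnons) hop slowly and interact strongly [2]. Kim *et al.* [1] used this regime to observe tightly and loosely bound pairs, and froze the tight pair by tuning its hopping amplitude close to zero. This freezing does not survive collisions. If only the nearest-neighbor (NN) anisotropy is large, the dynamics is that of the folded XXZ model, where each passing magnon shifts a frozen cluster by two sites [3,4].

Longer-range anisotropy is expected to do more, but the evidence has been largely numerical. For NN hopping with a large next-nearest-neighbor (NNN) interaction, Li, Deng and Santos [5] found shattering and slow dynamics by exact diagonalization. Frey, Hackl and Rachel [6] identified barriers for individual mobile excitations in the same limit. Their Markov simulations indicated localization when these excitations are dilute enough. Yang *et al.* [7] included NNN hopping and inferred strong fragmentation from chains of up to 29 sites. Analytical results exist for a different regime, with resonant single-spin flips [8]. In this work we treat arbitrary ranges of hopping and anisotropy and give proofs for chains of any length. The work is entirely analytical, and all proofs are in Methods.

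## Constrained spin exchange with long-range anisotropy

We consider an open chain of $L$ atoms, with $n_i=1$ for a Rydberg excitation and $n_i=0$ outside the chain. The Hamiltonian of Ref. [1] is

$$
H_{\rm Ryd}=\frac{\Omega}{2}\sum_i\sigma_i^x-\Delta N_0+\sum_{r\ge1}V_rN_r,\qquad N_0=\sum_i n_i,\quad N_r=\sum_i n_in_{i+r}, \tag{1}
$$

with $V_r=V_1/r^6$. Far from resonance, second-order perturbation theory conserves $N_0$ and lets a magnon hop between sites $x$ and $y=x+\ell$ with amplitude [1,7]

$$
J_{xy}=\frac{\Omega^2V_\ell}{8}\sum_{z\in\{x,y\}}\frac{1}{(\Delta-F_z)(\Delta-F_z-V_\ell)} . \tag{2}
$$

Here $F_z$ is the level shift at $z$ caused by the other magnons.

A hop that changes one of $N_1,\dots,N_R$ costs an energy of at least $\gamma_RV_1$. This holds for any hop length and with the full van der Waals tail, where (see Methods)

$$
\gamma_1>0.96,\qquad \gamma_2>1.2\times10^{-2},\qquad \gamma_3>6.7\times10^{-4},\qquad \gamma_4>3.9\times10^{-5}. \tag{3}
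$$

Such hops are suppressed when $|J_{xy}|\ll\gamma_RV_1$. Hops beyond a range $s$ are slow because $J_{xy}\propto V_\ell$. These two facts lead to the following models.

**Definition.** In the $(R,s)$ model, a hop is *allowed* if it has length $\ell\le s$ and conserves $N_1,\dots,N_R$. The Hamiltonian consists of allowed hops and arbitrary diagonal terms. A *fragment* is a connected component of configurations under allowed hops. A *sector* is the set of configurations with given $N_0,\dots,N_R$.

The diagonal terms may include the whole van der Waals tail, and the amplitudes may be disordered or time dependent. The folded XXZ model is $(1,1)$, Refs. [5,6] study $(2,1)$, and Ref. [7] studies $(2,2)$. The case $R>s$ is natural in a Rydberg magnet. An interaction at distance $r$ appears at zeroth order in $\Omega$, while a hop over that distance appears only at second order.

We call the interval $[x-R,y+R]$ the *zone* of a hop.

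**Lemma 1.** *Every allowed hop of length $\ell$ is of one of two kinds.*

*(a) It is a mirror hop: apart from $x$ and $y$, the zone is symmetric about its center, so the hop reflects the zone.*

*(b) Any $\ell$ consecutive sites of the zone include an occupied site and an empty site, both different from $x$ and $y$.*

*Only (a) occurs for $\ell\le2$. Conversely, every mirror hop with $\ell\le s$ is allowed.*

## A conserved word and strong fragmentation

Extend the chain by $R+1$ empty sites at each end. A *marker* is a window of $s+1$ consecutive sites with equal occupation, and its *type* is that occupation. Markers may overlap. Reading their types from left to right gives the *marker word*.

Let $D_{\rm sym}$ be the dimension of the largest sector, and $D_{\max}$ that of the largest fragment in it.

**Theorem 1.** *If $R\ge s$, the marker word is conserved, and*

$$
\frac{D_{\max}}{D_{\rm sym}}\le (L+1)^{R+1}\left(1-2^{-s-1}\right)^{\lfloor L/(s+1)\rfloor}. \tag{4}
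$$

For $s=1$, the marker word is the known conserved pattern of the folded XXZ model [3,4], an instance of the irreducible strings of Ref. [9]. For $R=s$, Theorem 1 covers the second-order dynamics of a generic Rydberg potential of any finite range.

## Magnon strings as permanent walls

A *wall* is a finite word containing a bond that no magnon can cross, in any chain that contains the word. We write $1^b$ for $b$ consecutive magnons.

**Theorem 2.** *Let $R\ge s+1$ and $b\ge2s+1$. Suppose a configuration contains*

$$
0^{s+1}\,1^{b}\,0^{s+1}. \tag{5}
$$

*Then these $b$ sites are occupied in every configuration of its fragment, and no magnon crosses them. The same holds with $0$ and $1$ exchanged.*

A magnon could leave the string only through a mirror hop, which needs $s+1$ adjacent magnons just outside. The conserved marker word never lets such a cluster come close. The empty flanks themselves may be invaded and displaced. Blockages are familiar in dipole-conserving chains [10,11], and conserved patterns are known to localize edge spins [12]. The walls (5) lie in the bulk and need no dipole conservation.

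Now draw the initial configuration at random. Let $Y_j(t)$ be the net number of magnons that have crossed the bond $(j,j+1)$ by time $t$, and set $m=4s+3$.

**Corollary.** *Let $R\ge s+1$. Suppose any $m$ consecutive sites form the word $0^{s+1}1^{2s+1}0^{s+1}$ with probability at least $\omega>0$, conditionally on all other sites. Then*

$$
\langle Y_j(t)^2\rangle\le 2m^2/\omega^2\qquad\text{for all } t,\ j \text{ and } L. \tag{6}
$$

For independent sites at any filling $0<p<1$, one can take $\omega=p^{2s+1}(1-p)^{2s+2}$. The hypothesis also holds for the Gibbs distribution of the diagonal part of Eq. (1) at any nonzero temperature, because the energy of $m$ sites is bounded. Diffusion would give $\langle Y_j^2\rangle\propto\sqrt t$. Equation (6) excludes any unbounded growth.

In the spin/mover notation of Ref. [6], the $(2,1)$ wall is the pattern $\downarrow\uparrow\uparrow\downarrow$. It occurs in long random strings at every mover density below one. The loss of localization seen there at high mover density is therefore a finite-size effect.

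The condition $R\ge s+1$ in Theorem 2 cannot be relaxed.

**Proposition.** *Let $R\le s$. For every $s$, an incoming string of $s$ magnons can remove a magnon from the word (5). For $s\le2$, no finite word is a wall.*

For $s\le2$, walls thus exist if and only if $R\ge s+1$. This range includes both exchange processes studied in Ref. [1], the NN hop and the NNN hop of the tight pair. By Eq. (3), the van der Waals potential alone can supply the required constraint for all $s\le3$.

## Exact size of the largest fragment

For the two $R=2$ models, the bound (4) can be replaced by exact growth rates.

**Theorem 3.** *Let $R=2$ and $\varphi=(1+\sqrt5)/2$. Then $D_{\rm sym}^{1/L}\to2$ and*

$$
\lim_{L\to\infty}D_{\max}^{1/L}=
\begin{cases}
\left(\dfrac{27}{6\sqrt3-4}\right)^{1/4}\approx1.4336, & s=1,\\[3mm]
\varphi^{5/4}\approx1.8249, & s=2.
\end{cases} \tag{7}
$$

For $s=2$, this gives $(D_{\max}/D_{\rm sym})^{1/L}\to\varphi^{5/4}/2\approx0.9124$. It agrees with the fit $0.773\times0.913^L$ of Ref. [7]. For $s=1$, Ref. [6] derived the lower bound $\sqrt2$ on the growth rate, working on a ring. Our construction applies to a ring as well and shows that this bound is not tight.

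## Conclusions and outlook

A large anisotropy at one distance beyond the hopping range stops spin transport in the constrained Rydberg magnet. Unlike the frozen pair of Ref. [1], the wall (5) needs no small hopping amplitude and tolerates any number of other magnons. A direct test is to send a single magnon at a three-magnon string, in a regime where NNN hops are negligible. For $R=1$ the magnon can pass and shift the string by two sites. For $R=2$ it cannot pass.

Our theorems are exact for the constrained models. For Eq. (1) they apply only until the neglected terms become relevant, namely longer hops and higher orders of perturbation theory. We have not bounded that time. The loose-pair measurement of Ref. [1] had an NNN anisotropy of order one, so a test needs weaker dressing than was used there. For $s\ge3$ and $R\le s$, it remains open whether walls of some other form exist.

## Methods

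### Energy cost and classification of hops

Let $\eta$ be the configuration with both $x$ and $y$ emptied. Moving the magnon from $x$ to $y$ changes $N_r$ by

$$
\delta N_r=\eta_{y-r}+\eta_{y+r}-\eta_{x-r}-\eta_{x+r}\in\{0,\pm1,\pm2\}.
$$

If $r$ is the first index with $\delta N_r\neq0$, the energy changes in magnitude by at least $\gamma_rV_1$, where $\gamma_r=r^{-6}-2\sum_{k>r}k^{-6}$. Inserting $\zeta(6)=1.01734306\ldots$ gives Eq. (3). The four values decrease with $r$, so $\gamma_R$ bounds all $r\le R$.

*Proof of Lemma 1.* Define $f(i)=\eta_{x+i}-\eta_{y-i}$ for $-R\le i\le\ell+R$. Then

$$
f(0)=0,\qquad f(\ell-i)=-f(i),\qquad \delta N_r=-f(r)-f(-r).
$$

The hop is therefore allowed exactly when $f(-i)=-f(i)$ for $|i|\le R$. In that case $f(i+\ell)=-f(-i)=f(i)$, so $f$ has period $\ell$ on its whole domain.

If $f\equiv0$, the hop is a mirror hop, and every mirror hop has $f\equiv0$. This is the only possibility for $\ell\le2$, since $f(0)=0$, and $f(1)=-f(1)$ when $\ell=2$.

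Otherwise, antisymmetry and periodicity force $f$ to take both values $\pm1$ in every $\ell$ consecutive arguments. The value $f(i)=1$ implies $\eta_{x+i}=1$, and $f(i)=-1$ implies $\eta_{x+i}=0$. Neither occurs at $i=0$ or $i=\ell$. This is case (b). ∎

### Conservation of the marker word

*Proof of Theorem 1.* Only windows that meet $[x,y]$ can change. They are consecutive in left-to-right order, and they lie in the zone because $R\ge s$. We show that their list of marker types is unchanged.

In case (b), none of these windows is a marker, before or after the hop.

In case (a), the hop reverses their list. A marker cannot contain both $x$ and $y$, since $n_x\ne n_y$. It has $s+1\ge\ell+1$ sites, so a marker that meets $[x,y]$ must contain $x-1$ or $y+1$. These two sites have equal occupation by mirror symmetry. All markers in the list thus have the same type, and reversal changes nothing.

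To obtain Eq. (4), fix a marker word. Reveal a uniformly random configuration from the left, in groups of $s+1$ sites. Given the sites already revealed, the word either prescribes the type of the next marker or allows no further marker. With probability at least $2^{-s-1}$, the next group is constant and of a forbidden type. It then completes at least one marker, and every marker ending in it has that type. Hence at most

$$
2^L(1-2^{-s-1})^{\lfloor L/(s+1)\rfloor}
$$

configurations share the word. There are at most $(L+1)^{R+1}$ sectors, so $D_{\rm sym}\ge2^L/(L+1)^{R+1}$. ∎

### Stability of walls

*Proof of Theorem 2.* Let $I$ be the interval of $b$ sites, and consider the following property.

> (∗) The interval $I$ is fully occupied. On each side, the nearest marker not contained in $I$ has type 0.

The word (5) has this property. We first show that under (∗) no allowed hop has an endpoint in $I$.

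Suppose one does. By reflection symmetry, we may take $x\in I$ and $y$ to the right of $I$. Then $x\ge\max I-s+1$. Since $b\ge2s+1$, the sites $x-1,\dots,x-s-1$ all belong to $I$. Since $R\ge s+1$, they also belong to the zone. They are all occupied, which excludes case (b) of Lemma 1.

The hop is thus a mirror hop, so $y+1,\dots,y+s+1$ are occupied and form a marker of type 1. At most $s$ sites lie between $I$ and this marker, too few to hold a marker of type 0. This contradicts (∗).

A hop cannot jump over $I$, because $b>s$. Every allowed hop therefore lies on one side of $I$. By the proof of Theorem 1, it preserves the list of marker types on that side, so it preserves (∗). Induction over hops proves the theorem. The argument is symmetric under $0\leftrightarrow1$. ∎

*Proof of the Corollary.* Divide the sites to the left of the bond into groups of $m$, counting outward from the bond. Let $G$ be the index of the first group that is a wall or reaches the end of the chain. The state stays in its fragment, so Theorem 2 gives $|Y_j(t)|\le mG$. By hypothesis $\Pr(G>k)\le(1-\omega)^k$, and hence $\langle G^2\rangle\le2/\omega^2$. ∎

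*Proof of the Proposition.* Lowering $R$ only adds allowed hops, so we take $R=s$. Two mirror hops of length $s$ give

$$
0^s1^s0^{s+1}1^b\;\to\;0^{s+1}1^s0^s1^b\;\to\;0^{s+1}1^{s+1}0^s1^{b-1},
$$

which proves the first claim.

Now let $s\le2$. Write $\sim$ for "connected by allowed hops" and a bar for the exchange $0\leftrightarrow1$. For a word $u$ of length $s$ and a letter $c$, let $u'$ be the last $s$ letters of $uc$. We claim that

$$
u\,\bar u\,u\,c\;\sim\;u\,c\,\bar u'\,u'. \tag{8}
$$

Put $u=aw$, where $a$ is a letter and $w$ has at most one letter. The two sides are $aw\bar a\bar wawc$ and $awc\bar w\bar cwc$. They coincide if $c=\bar a$. If $c=a$, they differ by one mirror hop of length $s$.

Applying Eq. (8) repeatedly, starting from $u=0^s$, carries $1^s0^s$ through any word $W$:

$$
0^s(1^s0^s)^kW0^{2sk}\;\sim\;0^sW0^{2sk}(1^s0^s)^k .
$$

Fix any bond of $W$ in its original position. The number of magnons to its left falls from at least $sk$ to at most $|W|$. For large $k$ the bond is therefore crossed. ∎

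### Box representation for $R=2$

Pass to bond variables $d_i=|n_{i+1}-n_i|$ on the extended chain. Record the numbers $k_1,k_2,\dots$ of ones between successive zeros of $d$, and call each entry a *box*. An empty box corresponds to three equal spins.

Let $h$ be the number of empty boxes, $\nu$ the number of nonempty boxes, and $S=\sum_ik_i$. Direct counting gives

$$
S=2(N_0-N_1),\qquad h=L+4-3N_0+2N_1+N_2,\qquad h+\nu+S=L+4. \tag{9}
$$

The largest sector holds a fraction at least $(L+1)^{-3}$ of all configurations, so $D_{\rm sym}^{1/L}\to2$. Deviations of order $L$ in the $N_r$ are exponentially rare. This sector therefore has $(N_0,N_1,N_2)=(\tfrac12,\tfrac14,\tfrac14)L+o(L)$. By Eq. (9), each of $h$, $\nu$ and $S/2$ equals $L/4+o(L)$.

By Lemma 1, a hop of length one acts on $d$ as $e011e\leftrightarrow e110e$, with $e\in\{0,1\}$. A hop of length two acts as $e0011e\leftrightarrow e1100e$ or $e0101e\leftrightarrow e1010e$. In terms of boxes, with $k,l\ge1$, these give the moves

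- M1: $(0,2)\leftrightarrow(2,0)$
- M2: $(k,l+2)\leftrightarrow(k+2,l)$
- M3: $(k,0,l+2)\leftrightarrow(k+2,0,l)$
- M4: $(0,1,1)\leftrightarrow(1,1,0)$
- M5: $(k,1,l+1)\leftrightarrow(k+1,1,l)$

Hops of length one are exactly M1 and M2. The one remaining hop, $(0,0,2)\leftrightarrow(2,0,0)$, is a product of two moves M1.

### Upper bounds in Theorem 3

**Case $s=1$.** Encode an empty box as H, a box $1+2j$ as $\mathrm{OT}^j$, and a box $2+2j$ as $\mathrm{CT}^j$. Move M1 swaps adjacent H and C. Move M2 swaps a T with an adjacent C or O. The three subwords formed by the letters $\{\mathrm H,\mathrm T\}$, $\{\mathrm C,\mathrm O\}$ and $\{\mathrm H,\mathrm O\}$ are thus conserved.

Build a word of a given fragment from left to right. The next letter must be the first unused letter of the first or second subword. If these two letters are H and O, the third subword fixes the choice.

Set $\theta=2/\sqrt{27}$ and give H, C, T, O the weights $1-\theta$, $\theta$, $1/3$, $2/3$. At every step the available weights sum to at most one. As in Kraft's inequality, the total weight of the fragment is then at most one, where the weight of a word is the product over its letters.

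All words of the fragment have the same letter counts. These satisfy $\nu=n_{\rm C}+n_{\rm O}$ and $S=n_{\rm O}+2n_{\rm C}+2n_{\rm T}$, so $n_{\rm O}=2n_{\rm T}+o(L)$. Since $\tfrac13(\tfrac23)^2=\theta^2$, each word has weight $(1-\theta)^h\theta^\nu e^{o(L)}$. Therefore

$$
D_{\max}\le[\theta(1-\theta)]^{-L/4}e^{o(L)},\qquad \theta(1-\theta)=\frac{6\sqrt3-4}{27}.
$$

**Case $s=2$.** The markers are now the empty boxes. Call the list of nonempty boxes between two successive markers a *gap*. A gap may contain no boxes. Two successive markers have the same type exactly when the sum of their gap is even. By Theorem 1, a fragment fixes the parity of each of its $h-1$ gaps.

Give a nonempty box $k$ the weight $qz^{k-1}$. The total weight of all gaps, counted with the sign $(\pm1)^{\text{sum}}$, is

$$
G_\pm=\Bigl[1\mp \frac{q}{1\mp z}\Bigr]^{-1}>0 .
$$

Even gaps thus have total weight

$$
E=\frac{G_++G_-}{2}=\frac{1-z(z+q)}{1-(z+q)^2},
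$$

and odd gaps have the smaller weight $(G_+-G_-)/2$.

Choose $z=\varphi^{-3/2}$ and $q=\varphi^{-5/2}$. Then $z+q=\varphi^{-1/2}<1$ and $E=\varphi$. Each configuration has weight $q^\nu z^{S-\nu}=\varphi^{-L+o(L)}$, while a whole fragment has weight at most $E^{h-1}$. Hence $D_{\max}\le\varphi^{5L/4+o(L)}$.

### Lower bounds in Theorem 3

**Reduction to box lists.** Suppose that for each large $M$ we have $\lambda^{4M-o(M)}$ mutually connected box lists in which $h$, $\nu$ and $S/2$ all equal $M+o(M)$. We show that $\liminf D_{\max}^{1/L}\ge\lambda$.

Each list, with its two bounding zeros, defines a spin word that starts with $00$. Concatenate one such word with the complement of another. The moves act independently on the two halves, so this gives $\lambda^{8M-o(M)}$ connected words of length $8M+o(M)$. They are exactly half filled. By Eq. (9), $N_1$ and $N_2$ both equal $2M+o(M)$.

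Take $M=\lfloor(1-\varepsilon)L/8\rfloor$. To land exactly in the largest sector, we append a fixed word that starts with $00$. Its vector $(\text{length},N_0,N_1,N_2)$ must equal a prescribed integer vector of the form $\varepsilon L(1,\tfrac12,\tfrac14,\tfrac14)+o(L)$. We build it from $001100$ by the following insertions.

| After | Insert | Added vector |
|---|---|---|
| 00 | 0 | (1,0,0,0) |
| 00 | 100 | (3,1,0,0) |
| 00 | 1100 | (4,2,1,0) |
| 10 | 10 | (2,1,0,1) |
| 11 | 1 | (1,1,1,1) |
| 11 | 011 | (3,2,1,1) |

With multiplicities $2,1,1,1,2,1$, these vectors sum to $(16,8,4,4)$. The first four form a basis of $\mathbb Z^4$, so an $o(L)$ discrepancy can be absorbed while all multiplicities stay positive. Letting $\varepsilon\to0$ completes the reduction.

**Case $s=1$.** Put $n_{\rm C}=\lfloor M\theta/(1-\theta)\rfloor$, which is less than $M$, and $n_{\rm T}=\lfloor(M-n_{\rm C})/2\rfloor$. Take any arrangement of $M$ letters H and $n_{\rm C}$ letters C. Follow it by one O, and then by any arrangement of $n_{\rm T}$ letters T and $2n_{\rm T}$ letters O. Moves M1 and M2 connect all these words, and $h$, $\nu$, $S/2$ equal $M+O(1)$. By Stirling's formula their number is

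$$
\binom{M+n_{\rm C}}{n_{\rm C}}\binom{3n_{\rm T}}{n_{\rm T}}=[\theta(1-\theta)]^{-M}e^{o(M)},
$$

which matches the upper bound.

**Case $s=2$.** Draw $M$ even gaps independently, each with probability equal to its weight divided by $E$, and follow each by an empty box. At the chosen $z$ and $q$, the means of $\nu$ and $S-\nu$ per gap are

$$
q\,\partial_q\ln E=2\varphi^{-1}-\varphi^{-3}=1,\qquad z\,\partial_z\ln E=2-\varphi^{-1}-\varphi^{-2}=1 .
$$

By the law of large numbers, $\nu$ and $S-\nu$ equal $M+o(M)$ with probability tending to one. Each such list has probability $q^\nu z^{S-\nu}E^{-M}=\varphi^{-5M+o(M)}$. There are therefore at least $\varphi^{5M-o(M)}$ of them.

It remains to show that, after adding a fixed prefix, these lists fall into polynomially many connected classes. Write $Z=(1,1)$, $X=(3,1)$, $C=(2)$, and $P_j=(1,2,\dots,2,1)$ with $j$ twos, so that $P_0=Z$. We use four facts.

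1. $Z$ commutes with every box. This follows from M4 and from repeated use of M5, which gives $(1,1,k)\sim(k,1,1)$.
2. $X$ commutes with every nonempty box, since $(3,1,k)\sim(1,1,k+2)\sim(k+2,1,1)\sim(k,3,1)$. Moves M2 and M3 also give $X\,(0)\,Z\sim Z\,(0)\,X$. With one spare $Z$, the block $X$ can thus be carried anywhere.
3. For $k\ge1$, move M2 gives $(k+2)\,Z\sim(k)\,X$.
4. For $j\ge1$, move M5 gives $CP_j\sim XP_{j-1}$. Its mirror image, followed by M2, gives $P_jC\sim P_{j-1}X$. By facts 1 and 2, $C$ therefore commutes with every $P_j$. It commutes with $(0)$ by M1.

Attach the prefix $ZZZZC$ and reduce each list in three steps.

First, facts 1–3 let the third $Z$ carry two units from any box $k\ge3$ of the list to the first box of the prefix. The fourth $Z$ serves as the spare. Repeat this until every box outside the prefix is 0, 1 or 2. All gaps are even, so the list after the prefix is now a sequence of blocks $(0)$, $C$ and $P_j$.

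Second, move the $C$ of the prefix to a block $P_j$ with $j\ge1$ and apply $CP_j\sim XP_{j-1}$. Carry the $X$ to the second block of the prefix, currently $P_i$, and apply $XP_i\sim CP_{i+1}$. This restores the $C$. Repeat until every $P_j$ outside the prefix has become $Z$.

Third, sort the remaining blocks $(0)$, $C$ and $Z$, which all commute.

The result is determined by five integers of size $O(M)$: the two amounts stored in the prefix and the numbers of the three kinds of block. There are thus $O(M^5)$ classes, and one of them contains $\varphi^{5M-o(M)}$ lists. The reduction applies with $\lambda=\varphi^{5/4}$, which proves Theorem 3. ∎
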